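\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Local}{\mathsf{Local}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Ex}{\mathbf{E}}

\title{Doubly Logarithmic Locality for Relaxed Locally Correctable Codes in Computationally Bounded Channels}
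\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relaxed locally correctable code lets the receiver recover any one bit of a corrupted codeword, or detect the corruption, with few queries. Blocki, Gandikota, Grigorescu and Zhou used collision-resistant hashing to build such codes for polynomial-time channels, with rate close to $1$ and polylogarithmic locality. Polylogarithmic locality has since been achieved without cryptography, and against unbounded channels $\Omega(\log n/\log\log n)$ queries are necessary at constant rate.

We show that bounding the channel moves the problem to the scale $\log\log n$. From a subexponentially secure hash function of constant output locality, we construct binary codes with rate close to $1$, constant error rate and locality $\widetilde O((\log\log n)^2)$. We also prove, unconditionally, that every $q$-query code of rate $R$ satisfies $q\log(2q/R)=\Omega(\log\log n)$. For relaxed decoding, we match this bound up to a constant factor at every rate $R\le(\log\log n)^{-C}$, assuming subexponentially secure hashing in quasilinear time. Finally, for an arbitrary collision-resistant hash function of length $\ell$ and circuit size $S$, we reduce the locality in the theorem of Blocki et al.\ from $O(\ell\log^{3+\eps}n)$ to $O(\ell\log(S\log n))$, with negligible failure probability.
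\end{abstract}

\section{Introduction}

An error-correcting code maps a message $x\in\bits^k$ to a codeword $c\in\bits^n$ that still determines $x$ after a fraction $\tau$ of its bits has been changed. We call $R=k/n$ the \emph{rate} and $\tau$ the \emph{error rate}. A receiver who wants a single bit would prefer not to read the whole word. A \emph{local decoder} recovers a requested bit of $x$, and a \emph{local corrector} a requested bit of $c$, with a small number $q$ of queries, called the \emph{locality}.

Ben-Sasson et al.~\cite{BGHSV06} observed that much shorter codes exist if the decoder may answer $\bot$ on a corrupted word. Their \emph{relaxed locally decodable codes} (RLDCs) have length $k^{1+O(1/q)}$. Gur, Ramnarayan and Rothblum~\cite{GRR20} defined the analogous \emph{relaxed locally correctable codes} (RLCCs). At constant rate and error rate, Kumar and Mon~\cite{KM24} obtained polylogarithmic locality, and Cohen and Yankovitz~\cite{CY24} reduced it to $(\log n)^{2+o(1)}$. This is optimal up to the exponent. Goldberg, Gur and Saraogi~\cite{GGS25,GGS26} proved that every RLDC has length $k^{1+\Omega(1/q)}$, and that constant rate requires $q=\Omega(\log n/\log\log n)$.

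\paragraph{Computationally Bounded, Adversarial Channels}
In Lipton's model~\cite{Lip94} the errors are chosen by a probabilistic polynomial-time (PPT) algorithm. Blocki, Gandikota, Grigorescu and Zhou~\cite{BGGZ18} studied relaxed local codes in this model, with no setup other than a public hash seed. From a collision-resistant hash function (CRHF) of output length $\ell$ they obtained codes with rate close to $1$, negligible failure probability, and locality $O(\ell\log^{3+\eps}n)$. Their corrector also answers correctly on almost every coordinate. Block and Blocki~\cite{BB23} later used signatures of length $\ell$ to obtain relaxed decoders with failure probability $\gamma$ and locality $O((\ell+\log k)\log(1/\gamma))$. Appendix~\ref{app:related} has more on earlier work.

None of these constructions goes below $\log n$ queries, so none beats the lower bound for unbounded channels. It is therefore natural to ask how much a computational restriction on the channel can help. We show that it reduces the locality exponentially, and that it cannot reduce it to a constant at constant rate.

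\section{Our Contributions}

We use the model of~\cite{BGGZ18}. The message length equals the security parameter, $k=\lambda$. Logarithms are binary, and $\dist$ is relative Hamming distance. We write \emph{w.o.p.}\ (with overwhelming probability) for ``except with probability negligible in $\lambda$''.

\begin{definition}\label{def:code}
A \emph{local code} is a triple of PPT algorithms. $\Gen(1^\lambda)$ outputs a public seed $s$. $\Enc(s,x)$ outputs a word $c\in\bits^n$ that determines $x$. $\Dec^w(s,i)$ makes at most $q$ queries to $w$ and outputs a bit or $\bot$. A \emph{channel} is a PPT algorithm that sees $s$, chooses $x$, sees $c$, and outputs a word $w$ with $\dist(w,c)\le\tau$. Consider the following conditions.
\begin{enumerate}
\item $\Dec^c(s,i)=c_i$ always.
\item For every channel, w.o.p., every $i$ satisfies $\Pr[\Dec^w(s,i)=1-c_i]\le\gamma$.
\item For every channel, w.o.p., at least $\rho n$ indices $i$ satisfy $\Pr[\Dec^w(s,i)=c_i]>2/3$.
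\end{enumerate}
The displayed probabilities are over the coins of $\Dec$. The code is a \emph{Weak CRLCC} (computationally relaxed locally correctable code) if it satisfies 1 and 2, and a \emph{Strong CRLCC} if it satisfies all three. Replacing $c_i$ by $x_i$, for $i\in[k]$, defines a \emph{CRLDC}.
\end{definition}

In~\cite{BGGZ18} the channel also names the index $i$ in condition 2. The two versions are equivalent because the channel can guess $i$. Throughout, $2^{-k}\le\gamma\le1/3$.

We use a CRHF $H$ only to map $2\ell$ bits to $\ell$ bits, and we let $S\ge\ell$ be the size of a circuit for this map. By rescaling its security parameter, any CRHF can be made to satisfy $S\le k^{c_0}$ for any fixed $c_0>0$. A subexponentially secure one can be made to satisfy $S\le\polylog k$. Our first result has the same hypothesis as the main theorem of~\cite{BGGZ18}.

\begin{theorem}\label{thm:any}
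Let $H$ be a CRHF with $S\le k^{c_0}$, where $c_0>0$ is a small absolute constant. For every $\eps>0$ there is $\tau>0$ such that, for every $\gamma$, there is a systematic Strong CRLCC with rate at least $1-\eps$, error rate $\tau$, $\rho=1-\eps$, and locality
\[
O\big(\ell\log(S\log n)+\log(1/\gamma)\big).
\]
In particular, if $S\le\polylog n$ and $\gamma=2^{-\ell}$, the locality is $O(\ell\log\log n)$.
\end{theorem}

An exponentially secure hash function allows any $\ell=\omega(\log n)$, while negligible $\gamma$ forces $q=\omega(\log n)$ (Remark~\ref{rem:negl}). In that regime Theorem~\ref{thm:any} is optimal up to a factor $O(\log\log n)$.

For constant $\gamma$, one can hope to read fewer bits than a single hash value contains. We achieve this with a hash function whose evaluation can be checked locally.

\begin{assumption}[Local hashing]\label{ass:local}
There are constants $d$, $\eta>0$, $0<\kappa\le1$ and, for each large power of two $M$, an efficiently samplable function $G:\bits^{16M}\to\bits^M$ with two properties. Each output bit depends on at most $d$ input bits. No circuit of size $2^{M^\kappa}$, given $G$, finds with probability above $2^{-M^\kappa}$ a pair $u,v$ with $\dist(u,v)\ge1/4$ and $\dist(G(u),G(v))\le\eta$.
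\end{assumption}

This is stronger than the existence of a CRHF. It is in the spirit of the assumptions in~\cite{AM13,AHIKV17,BLV19}. It holds if random local functions are exponentially resistant to exact collisions between far inputs (Lemma~\ref{lem:iid}).

\begin{theorem}\label{thm:local}
Under Assumption~\ref{ass:local}, for every $\eps>0$ there is $\tau>0$ such that, for every $\gamma$, there is a systematic Weak CRLCC with rate at least $1-\eps$, error rate $\tau$, and locality
\[
O\big((\log\log n)^2\cdot\log\log\log n\cdot\log(1/\gamma)\big).
\]
There is also a Strong CRLCC with these parameters, $\rho=1-\eps$, and locality $(\log\log n)^{O(1)}\log(1/\gamma)$.
\end{theorem}

The ideal result would be constant locality at constant rate. No cryptographic assumption can give it.

\begin{theorem}\label{thm:lower}
Every Weak CRLDC or Weak CRLCC with locality $q$ and rate $R$ satisfies
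\[
q\log(2q/R)=\Omega(\log\log n).
\]
This holds for adaptive decoders and randomized encoders, even if the channel corrupts at most $\log n$ bits. In particular, constant rate requires $q=\Omega(\log\log n/\log\log\log n)$.
\end{theorem}

For decoding, this bound is tight as soon as the rate is slightly subconstant.

\begin{theorem}\label{thm:tradeoff}
Let $H$ be a CRHF with $S\le\polylog k$. For every integer $2\le b\le\log k$ there is a Weak CRLDC with constant error rate, $\gamma=1/3$, locality $O(\log\log k/\log b)$, and length at most $k\,(b+S/\ell)(\log\log k)^{O(1)}$.
\end{theorem}

Thus any subexponentially secure CRHF gives constant locality at length $k\,\polylog k$.

\begin{corollary}\label{cor:tight}
Suppose there is a CRHF with $\ell\le\polylog k$ and $S\le\ell\,\polylog\ell$. There is a constant $C$ such that, for every $R\le(\log\log k)^{-C}$, the least locality of a Weak CRLDC with rate at least $R$, small constant error rate and $\gamma=1/3$ is
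\[
\Theta\left(1+\frac{\log\log k}{\log(1/R)}\right).
\]
For every large constant locality $q$, the optimal length is $k(\log k)^{\Theta(1/q)}$.
\end{corollary}

The hypothesis of the corollary follows from subexponential hardness of Ring-SIS~\cite{LM06,PR06}, and also from Assumption~\ref{ass:local} (Section~\ref{sec:localblock}).

\begin{remark}
At constant rate we determine the optimal locality only up to a quadratic gap, as $(\log\log n)^{\Theta(1)}$. The square in Theorem~\ref{thm:local} comes entirely from an unconditional RLCC of length $\polylog n$, for which the same gap is open~\cite{GGS25}. We also leave open whether Theorem~\ref{thm:local} holds for a general subexponentially secure CRHF.
\end{remark}

\subsection{Technical Ingredients}

\paragraph{Certified Tags}
We cut the message into blocks, give each block a short tag, and hash all tags into one Merkle root. The root is repeated so often that the channel cannot destroy it. Reading a Merkle path would cost $\ell\log n$ queries. Instead we store a PCP of proximity (PCPP) for the existence of the path, which is checked with $O(1)$ queries. When the blocks are long enough, these proofs take little space. It remains to tie each bit to the tag of its block.

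\paragraph{Local Hashing}
For Theorem~\ref{thm:local}, the blocks have length $\polylog n$ and are encoded with an unconditional RLCC, which handles lightly corrupted blocks. The tag is obtained by repeatedly applying a local hash function that halves the length. The channel cannot find far inputs with close outputs. So a heavily corrupted block either has a heavily corrupted tag, or violates a constant fraction of the local equations in some layer.

\paragraph{Correcting the Proofs}
A corrector must also recover the bits of the proofs. We treat all proofs as a new, shorter message and repeat the construction. The locality does not accumulate, because a PCPP verifier is sound against arbitrary proofs and never needs to correct the proof it reads.

\paragraph{Guessing the Heavy Positions}
Lower bounds for RLDCs enumerate all assignments to a set of heavily queried positions. In the known proofs this set may have polynomial size, so a PPT channel cannot find the harmful assignment. We show that $(2q/R)^{O(q)}$ positions suffice, independently of $n$. If this number is at most $\log n$, the channel can guess the assignment.

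\section{Construction of Weak-CRLCC}\label{sec:weak}

Fix a small constant $\eps>0$. We obtain rate $1-O(\eps)$ with an absolute implied constant, and rescale $\eps$ at the end. Other implied constants may depend on $\eps$. Appendix~\ref{app:background} states the tools we use: a linear-size code $E$ with radius $\delta_E$, a high-rate code $\ECC$ with radius $\beta$, a constant-query RLCC $C_0$, Merkle trees, and PCPPs.

\begin{lemma}[Certificates]\label{lem:cert}
Fix $0<\delta\le\delta_E$. From tags $\theta_1,\dots,\theta_M\in\bits^B$, with $M\le k$, one can efficiently compute a root $\rt\in\bits^\ell$ and certificates $\pi_1,\dots,\pi_M$ of length $P=\widetilde O(S(B/\ell+\log k))$. There is a nonadaptive $O(1)$-query procedure $\Test(j)$ such that:
\begin{enumerate}
\item $\Test(j)$ always accepts the oracles $(\theta_j,\pi_j,E(\rt))$.
\item If $\dist(\tilde\theta,\theta_j)\ge\delta$ and $\Test(j)$ accepts $(\tilde\theta,\tilde\pi,E(\rt))$ with probability above $1/10$, then a collision of $H$ can be computed efficiently from $j$, the tags and $\tilde\pi$.
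\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rt$ be the root of a Merkle tree in which each tag is a segment, and let $v_j$ be the path of $\theta_j$. Consider the circuit that accepts exactly the triples $(\theta,E(\theta\circ v),E(\rt'))$ in which $v$ is a path from $\theta$, at position $j$, to $\rt'$. It has size $O(S(B/\ell+\log k))$. The certificate $\pi_j$ consists of $E(\theta_j\circ v_j)$ and a PCPP for this circuit, and $\Test(j)$ is the PCPP verifier. Item 1 is clear.

In item 2, Fact~\ref{fact:pcpp} gives an accepted triple whose three parts are each at distance less than $\delta$ from the corresponding oracle. Then $\rt'=\rt$ and $\theta\ne\theta_j$, and decoding the first part of $\tilde\pi$ yields $(\theta,v)$. The distinct pairs $(\theta,v)$ and $(\theta_j,v_j)$ lead to the same root, which gives a collision.
\end{proof}

The following definition describes how a bit is tied to its tag. It places no bound on the number of errors.

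\begin{definition}[Block scheme]\label{def:block}
A \emph{block scheme} efficiently maps $u\in\bits^K$, using the public seed, to
\begin{itemize}
\item a \emph{body} $y$ of length at most $(1+3\eps)K$, which contains $u$ at known positions;
\item a \emph{helper string} $a$ of length at most $\eps K$;
\item a \emph{tag} $\theta\in\bits^B$.
\end{itemize}
It has a $q$-query procedure $\Local^{\tilde y,\tilde a}(i)$. The strings $\tilde y,\tilde a$ and the index $i$ determine an efficiently computable \emph{claimed tag} $\tilde\theta$, any bit of which costs $\Local$ at most one further query. For some constant $0<\delta\le\delta_E$ we require:
\begin{enumerate}
\item If $(\tilde y,\tilde a)=(y,a)$, then $\Local$ outputs $y_i$ and $\tilde\theta=\theta$.
\item For every PPT algorithm that outputs $(u,\tilde y,\tilde a)$, w.o.p., for every $i$ with $\dist(\tilde\theta,\theta)<\delta$, $\Local$ outputs $1-y_i$ with probability at most $\gamma/2$.
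\item The certificate length satisfies $P\le\eps K$, and $K,\ell\le k^{4c_0}$.
\end{enumerate}
\end{definition}

\subsection{$\Enc$ Algorithm}

\begin{mdframed}
$\Enc(s,x)$:
\begin{enumerate}
\item Set $z_0=x$. For $r=0,1,\dots$, as long as $|z_r|>K$:
\begin{itemize}
\item Cut $z_r$ into blocks of $K$ bits, padding the last one. Apply the block scheme to each block, and apply Lemma~\ref{lem:cert} to the tags. Call the root $\rt_r$.
\item Concatenate the bodies into $Y_r$, and the helper strings and certificates into $z_{r+1}$.
\end{itemize}
\item Let $z_T$ be the last string produced, and put $Z=z_T\circ E(\rt_0)\circ\dots\circ E(\rt_{T-1})$. The \emph{anchor} consists of $\lceil\eps k/|C_0(Z)|\rceil$ copies of $C_0(Z)$.
\item Output $Y_0\circ\dots\circ Y_{T-1}\circ z_T$, followed by the anchor.
\end{enumerate}
\end{mdframed}

We have $|z_{r+1}|\le2\eps K\lceil|z_r|/K\rceil\le4\eps|z_r|$. Hence $T=O(\log k)$ and $|Z|=O(K+\ell\log k)$. For small $c_0$ this gives $|C_0(Z)|\le\eps k$. Therefore $n=(1+O(\eps))k\le2k$, and $Y_0$ is a $1-O(\eps)$ fraction of the codeword.

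\subsection{$\Dec$ Algorithm}

At most a $2\tau/\eps$ fraction of the anchor is corrupted. For small $\tau$, a random copy of $C_0(Z)$ is therefore within the correcting radius with probability at least $5/6$. Running the corrector of $C_0$ on a random copy gives a wrong bit with probability at most $1/2$. An \emph{anchor query} does this $t$ times independently, and returns $\bot$ unless all answers agree. It makes $O(t)$ queries and returns a wrong bit of $C_0(Z)$, or of $Z$, with probability at most $2^{-t}$.

\begin{mdframed}
$\Dec^w(s,i)$:
\begin{enumerate}
\item If $i$ lies in $z_T$ or in the anchor, use an anchor query with $t=\lceil\log(1/\gamma)\rceil$.
\item Otherwise $i$ lies in the body of some block $j$ of some round $r$. Run $\Local$ on that block. Read its helper string and certificate directly from the positions of $w$ that hold $z_{r+1}$, which lie in $Y_{r+1}$ or $z_T$.
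\item Run $\Test(j)$ on the claimed tag an odd number $\Theta(\log(1/\gamma))$ of times. Answer its queries to $E(\rt_r)$ by anchor queries with a large constant $t$. A run rejects if one of these returns $\bot$.
\item If most runs accept, output the answer of $\Local$. Otherwise output $\bot$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:compile}
Given a CRHF and a block scheme with $q$ queries, this is a systematic Weak CRLCC with rate $1-O(\eps)$, constant error rate, failure probability $\gamma$, and locality $q+O(\log(1/\gamma))$.
\end{lemma}

\begin{proof}
The locality, condition 1 and the indices handled in step 1 are clear. There are polynomially many blocks and indices. So w.o.p.\ item 2 of Definition~\ref{def:block} holds for all of them, and Lemma~\ref{lem:cert} produces no collision for any of them.

Fix an index in a body. If $\dist(\tilde\theta,\theta)<\delta$, then $\Local$ returns the wrong bit with probability at most $\gamma/2$. Otherwise $\Test$ accepts with probability at most $1/10$ when given the true $E(\rt_r)$. The anchor queries add at most $1/20$ to this. By a Chernoff bound, most runs accept with probability at most $\gamma$.
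\end{proof}

\subsection{A Block Scheme from Any Hash Function}\label{sec:anyblock}

Put $h=\lceil2\log(S\log k)\rceil$. Let $K_1$ be $\ell$ times the least power of two that is at least $h/\eps$, and let $K=2^hK_1$. View $u$ as $2^h$ segments of $K_1$ bits in a Merkle tree with root $g$. Each segment has a path of $h\ell\le\eps K_1$ bits. The body consists of the $2^h$ \emph{packets} $\ECC(\text{segment}\circ\text{path})$. The helper string is empty, and the tag is $E(g)$. Since $B=O(\ell)$, we have $P\le(S\log k)^2\le\eps K$.

$\Local$ reads the packet containing $i$ and decodes it to a segment and a path. It computes the root $g'$ they lead to, and claims the tag $E(g')$. It outputs the requested bit of the re-encoded packet.

If the claimed tag is within $\delta_E$ of $E(g)$, then $g'=g$. The decoded segment and path are then correct, or else they give a collision. So this is a block scheme with $q=O(\ell h)$, for every $\gamma$. Lemma~\ref{lem:compile} now gives Theorem~\ref{thm:any} except for condition 3, which we prove in Section~\ref{sec:strong}.

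\subsection{A Block Scheme from Local Hashing}\label{sec:localblock}

We need two lemmas, proved in Appendix~\ref{app:inner}. The second is a variant of the nested codes of~\cite{KM24,CY24}.

\begin{lemma}\label{lem:parity}
Let $\mathcal E\subseteq\mathbb F_2^N$ consist of vectors of relative weight at least $\alpha$, and let $M\ge8\log|\mathcal E|$. Let $D$ be the least odd integer that is at least $2/\alpha$. Form an $M\times N$ matrix $A$ by letting each row be a sum of $D$ independent random unit vectors. Except with probability $2^{-M/25}$, the vector $Ae$ has weight at least $M/4$ for all $e\in\mathcal E$.
\end{lemma}

\begin{lemma}\label{lem:inner}
For every $\eps>0$ there is $\delta_1>0$ such that the following holds for $L=2^m$ with $\log^2k\le L\le\polylog k$. In time $\poly(k)$ one can sample a linear code of length $L$ and dimension at least $(1-\eps)L$, with a nonadaptive corrector making $O(m^2\log m)$ queries. The corrector is always right on codewords. W.o.p.\ over the code, on every word within $\delta_1$ of a codeword it returns the wrong bit with probability at most $1/20$.
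\end{lemma}

Put $\delta=\min(\delta_1,\delta_E,\eta/2)$, and let $B$ be the least power of two that is at least $(\log k)^{2/\kappa}$. Let $N\ge2B$ be a power of two with $N\le\polylog k$. Sample an $8N\times N$ matrix $A$ by Lemma~\ref{lem:parity}, taking for $\mathcal E$ all vectors of relative weight at least $\delta$. Sample $G:\bits^{8N}\to\bits^{N/2}$ by Assumption~\ref{ass:local}, and set $\Phi=G\circ A$. We use one such map for each length $N$, and publish them in the seed.

The map $\Phi$ halves the length, and each output bit depends on $O(1)$ input bits. W.o.p.\ $A$ maps $\delta$-far pairs to $1/4$-far pairs. Since $2^{B^\kappa}\ge k^{\log k}$, every PPT algorithm has negligible probability of finding $y,y'$ with
\begin{equation}\label{eq:robust}
\dist(y,y')\ge\delta\quad\text{and}\quad\dist(\Phi(y),\Phi(y'))\le2\delta .
\end{equation}
The same therefore holds for compositions of these maps.

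This also supplies the CRHF needed in Lemma~\ref{lem:cert}. Encode $2B$ bits with $E$, pad to a power of two, and apply $\Phi$ until $B$ bits remain. The result has $\ell=B$ and $S=O(\ell)$, so $P\le\polylog k$.

Let $t_0$ be a constant with $2^{-t_0}\le\eps/4$. Choose $L=2^hB\le\polylog k$ with $h\ge t_0$, large enough that $K=\lceil(1-\eps)L\rceil$ satisfies $P\le\eps K$. The body $y=y^{(0)}$ is a systematic encoding of $u$ in the code of Lemma~\ref{lem:inner}. Put $y^{(t+1)}=\Phi(y^{(t)})$. The helper string is $y^{(t_0)}\circ\dots\circ y^{(h)}$, which has length at most $\eps K$. The tag is $y^{(h)}$, and the claimed tag is its stored copy $\tilde y^{(h)}$.

$\Local$ runs the corrector of Lemma~\ref{lem:inner} on $\tilde y$. For each two consecutive indices $t<t'$ in the list $0,t_0,t_0+1,\dots,h$, it also compares $\tilde y^{(t')}$ with $\Phi^{t'-t}(\tilde y^{(t)})$ at $\lceil3/\delta\rceil$ random coordinates. It outputs $\bot$ if it finds a mismatch, and otherwise the corrector's answer. In total it makes $O(h+\log^2L\cdot\log\log L)$ queries.

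\begin{proof}[Proof of the first part of Theorem~\ref{thm:local}]
We check item 2 of Definition~\ref{def:block} with $\gamma=1/10$. Suppose $\dist(\tilde y^{(h)},y^{(h)})<\delta$. If $\dist(\tilde y,y)\le\delta$, Lemma~\ref{lem:inner} applies. Otherwise some consecutive $t<t'$ in the list satisfy
\[
\dist(\tilde y^{(t)},y^{(t)})\ge\delta>\dist(\tilde y^{(t')},y^{(t')}).
\]
By~\eqref{eq:robust}, w.o.p.\ $\Phi^{t'-t}(\tilde y^{(t)})$ is more than $2\delta$-far from $y^{(t')}$. It is therefore more than $\delta$-far from $\tilde y^{(t')}$, and the comparison misses this with probability at most $e^{-3}<1/20$.

Lemma~\ref{lem:compile} gives the theorem for $\gamma=1/10$, with a nonadaptive corrector. For smaller $\gamma$, run the corrector an odd number $O(\log(1/\gamma))$ of times. Output the bit returned by more than half of the runs, or $\bot$ if there is none.
\end{proof}

\section{Strong-CRLCC}\label{sec:strong}

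{\bf The Barrier:} Condition 3 can fail in two ways. The channel may concentrate on positions that many correctors read. Also, a corrector that rejects on seeing any error and makes $\omega(1)$ queries is defeated even by random noise.

\medskip\noindent
{\bf Key Idea:} We replicate each position in proportion to how often it is read. For Theorem~\ref{thm:local} we also lower the effective error rate with the expander technique of Alon, Edmonds and Luby~\cite{AEL95}.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\Pi(j)$, for $j\in[M]$, be an efficient nonadaptive $q$-query procedure on words of length $n$. Then $\Gen$ can choose $\eps n$ copies of codeword bits to append, and a $q$-query procedure $\Pi'$, such that:
\begin{enumerate}
\item $\Pi'$ behaves on $w$ as $\Pi$ does on an efficiently samplable word $w^*$ that has no more errors than $w$.
\item W.o.p., for every set $F$ of positions, $\Pi'(j)$ with uniform $j$ reads a position of $F$ with probability at most $2q|F|/(\eps n)$.
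\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(u)$ be the probability that $\Pi$, with uniform $j$, reads $u$. Let $\hat f(u)$ be its empirical estimate from $n^3$ runs. Then $\sum_u\hat f(u)\le q$, and w.o.p.\ $|\hat f(u)-f(u)|\le1/n$ for all $u$. Append $\lfloor\eps n\hat f(u)/q\rfloor$ copies of position $u$, and pad with further copies of the first bit, which $\Pi'$ ignores.

Form $w^*$ by choosing, for each $u$, a random one of its copies, counting the original. $\Pi'$ runs $\Pi$ on $w^*$. Each copy is read with probability at most $q/(\eps n)+1/n\le2q/(\eps n)$.
\end{proof}

Smoothing preserves soundness up to an additive $o(1)$. Indeed, sampling $w^*$ can be made part of the channel. By Markov's inequality, w.o.p.\ only a negligible fraction of the words $w^*$ then violate a guarantee that holds w.o.p. An appended copy is corrected by correcting its original.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
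Take the code of Section~\ref{sec:anyblock}. Let $\Pi(j)$ be one run of $\Test(j)$ for block $j$ of round $0$, including its anchor queries. It makes $O(1)$ nonadaptive queries to the certificate and the anchor. Apply Lemma~\ref{lem:smooth}, and use $\Pi'$ in step 3 of $\Dec$ for round $0$. Each run accepts a far tag with probability at most $3/20+o(1)$, so Lemma~\ref{lem:compile} continues to hold.

For uniform $j$, a run meets an error with probability $O(\tau)$. For small $\tau$, all but an $\eps$ fraction of the blocks $j$ therefore have this probability at most $1/4$. Also, all but an $\eps$ fraction of the packets in $Y_0$ are within the radius $\beta$. For an index in such a block and such a packet, $\Local$ returns the right bit and claims the right tag. Each run then accepts with probability at least $3/4$, and so does the majority. These indices form a $1-O(\eps)$ fraction of the codeword.
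\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:local}]
Start from the Weak CRLCC with $\gamma=1/10$, length $n$ and locality $q\le(\log\log n)^3$. Smooth its corrector, for a uniform index, and call the new codeword $c'$. Put $\xi=\eps^2/(8(\log\log n)^3)$. Suppose a word differs from $c'$ in at most $\xi n$ positions. By Lemma~\ref{lem:smooth} and Markov's inequality, for all but $\eps n$ of the original indices the corrector meets no error with probability at least $3/4$. It remains to turn a constant error rate into $\xi n$ errors.

Take the $D$-regular graph of Fact~\ref{fact:expander} with $\sigma^2=\beta\xi/4$, so that $D=(\log\log n)^{O(1)}$. Divide $c'$, suitably padded, among the left vertices. Each left vertex encodes its share into $D$ bits with $\ECC$ and puts them on its edges. There are at most $2n$ edges. Each right vertex encodes the bits on its edges with $\ECC$. The final codeword is the concatenation of these right encodings. It has rate $1-O(\eps)$ and contains $c'$.

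Given a received word, decode at the right vertices and then at the left vertices, obtaining a word $w'$. Each bit of $w'$ costs $O(D^2)$ queries. If $\tau\le\beta^2/2$, at most a $\beta/2$ fraction of the right vertices decode wrongly. By Chebyshev's inequality, at most a $2\sigma^2/\beta$ fraction of the left vertices have more than $\beta D$ edges to them. So $w'$ has at most $4\sigma^2n/\beta=\xi n$ errors.

To correct a bit of $c'$, run the smoothed corrector on $w'$. Since $w'$ is efficiently computable, the probability of a wrong bit is at most $1/10+o(1)$. Every other bit is a function of at most $D^2$ bits of $c'$. Correct each of those with failure probability $1/(4D^2)$, and output $\bot$ if any of them gives $\bot$.

The resulting corrector has locality $(\log\log n)^{O(1)}$ and returns a wrong bit with probability at most $1/4$. On a $1-O(\eps)$ fraction of the indices it returns the right bit with probability at least $3/4$. Taking the majority of an odd number $O(\log(1/\gamma))$ of runs preserves the latter property and reduces the failure probability to $\gamma$.
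\end{proof}

\section{Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The sampling experiment below goes back to Gur and Lachish~\cite{GL21}. The choice of threshold in Claim~\ref{claim:lowertail} is the ``good boundary'' argument of~\cite{GGS25}. The weights $p^{-|P|}$ and the union bound over candidate heavy sets come from~\cite{GGS26}. That union bound spends $\log n$ bits on each heavy position, which we cannot afford. We confine the candidates to a set whose size does not depend on $n$, and we control the upper tail by counting disjoint tuples.

Fix any seed. Write $f_i(c)$ for the bit that $\Dec$ must return on a codeword $c$ and index $i$: either $x_i$ or $c_i$. In both cases there are at most $n$ indices, and the bits $f_i(c)$ together determine $x$. Put
\[
p=R/2,\qquad b=\lceil10^8q^2/R^4\rceil,\qquad J=10q,\qquad L_j=\lceil100q^2/R\rceil\,b^j .
\]
If the theorem fails, then $2^qb^J\le\log n$ for infinitely many $\lambda$. We attack the code for these $\lambda$.

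\begin{mdframed}
\textbf{The channel}:
\begin{enumerate}
\item Choose $x$ and $i$ uniformly, and receive the codeword $c$.
\item Sample a list $\Omega$ of $1000n$ random tapes for $\Dec(s,i)$. For each $r\in\Omega$, compute the set $T(r)$ of all positions that occur in the decision tree of $\Dec$ with tape $r$.
\item For $0\le j\le J$, let $U_j=\{u:\Pr_{r\in\Omega}[u\in T(r)]>b^{-j}\}$. Overwrite the positions in $U_J$ with random bits.
\end{enumerate}
\end{mdframed}

Since $|T(r)|<2^q\le\log n$, the channel is efficient, and $|U_j|\le2^qb^j\le\log n$. From now on, probabilities over $r$ refer to a uniform element of $\Omega$. Call $c$ \emph{vulnerable} if some word $w$ that agrees with $c$ outside $U_J$ has $\Pr_r[\Dec^w=1-f_i(c)]>0.6$. We will show that
\begin{equation}\label{eq:vulnerable}
\Pr[c\text{ is vulnerable}]\ge R^2/10 .
\end{equation}

This suffices. By Hoeffding's inequality and a union bound over all $2^n$ words and both output bits, except with probability $2^{n+1}e^{-5n}$ no output probability over $\Omega$ exceeds the true one by more than $0.05$. The channel guesses $w$ with probability at least $1/n$. So with probability $\Omega(R^2/n)$ it makes $\Dec$ return the wrong bit with probability above $1/2$, contradicting condition 2.

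\subsection*{Two Codewords That Agree on a Sample}

Let $W\subseteq[n]$ contain each position independently with probability $p$. Let $c'$ be a conditionally independent copy of $c$ given $(W,c|_W)$. Then $c$ and $c'$ agree on $W$, and each of them, taken alone, is independent of $W$.

The entropy of $x$ given $(W,c|_W)$ is at least $k-pn=k/2$. So the conditional entropy of $f_i(c)$, averaged over $i$, is at least $R/2$. The binary entropy function satisfies $h_2(z)\le2\sqrt{z(1-z)}$, that is, $2z(1-z)\ge h_2(z)^2/2$. By Jensen's inequality,
\begin{equation}\label{eq:differ}
\Pr[f_i(c)\ne f_i(c')]\ge R^2/8 .
\end{equation}

Now fix $i$ and $\Omega$. For a word $w$, let $Q(w,r)$ be the set of positions read with tape $r$. Given $K\subseteq[n]$, call $Q(w,r)\setminus K$ the \emph{petal} of $r$. For a bit $v$, draw $r_1,\dots,r_L$ independently from $\Omega$, with petals $P_1,\dots,P_L$, and define
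\[
X_L(w,K,v)=\Ex_{r_1,\dots,r_L}\Big[\,\mathbf 1\big\{\text{all runs output $v$; the $P_a$ are disjoint subsets of $W$}\big\}\;p^{-\sum_a|P_a|}\Big].
\]
This is a function of $W$. It has two useful properties. First, by disjointness,
\begin{equation}\label{eq:mean}
\Ex_W X_L(w,K,v)\le\Pr_r[\Dec^w=v]^L .
\end{equation}
Second, it depends on $w$ only through $w|_{K\cup W}$, because a run contributes only if it stays inside $K\cup W$.

\begin{claim}\label{claim:uppertail}
Suppose $c$ is not vulnerable. Except with probability $R^2/100$ over $W$, we have
\[
X_{L_j}(w,K,1-f_i(c))<(3/4)^{L_j}
\]
for all $0\le j<J$, all $K\subseteq U_j$ with $|K|\le qb^j$, and all $w$ that agree with $c$ outside $K$.
\end{claim}

\begin{proof}
By~\eqref{eq:mean} and Markov's inequality, a given triple $(j,K,w)$ fails with probability at most $0.8^{L_j}\le2^{-32q^2b^j/R}$. A pair $(K,w)$ is specified by a subset of $U_j\times\bits$ of size at most $qb^j$. So for each $j$ there are at most $(e2^{q+1}/q)^{qb^j}\le2^{4q^2b^j}$ pairs. The total failure probability is at most $\sum_j2^{-28b^j/R}\le R^2/100$.
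\end{proof}

\begin{claim}\label{claim:lowertail}
For every codeword $c'$ there are $0\le j<J$ and $K\subseteq U_j$, with $|K|\le qb^j$, such that
\[
X_{L_j}(c',K,f_i(c'))\ge(3/4)^{L_j}
\]
except with probability $R^2/100$ over $W$.
\end{claim}

\begin{proof}
Let $\omega(u)=\Pr_r[u\in Q(c',r)]$, and define the \emph{level} of $u$ as $\lfloor\log_b(1/\omega(u))\rfloor$. Call a tape $r$ \emph{good for $j$} if, for every $t\ge1$, fewer than $t$ elements of $Q(c',r)$ have their level in $[j,j+t-1]$.

A tape fails to be good for at most $q$ values of $j$. To see this, take the least bad $j$ and an interval witnessing it, then the least bad $j$ beyond that interval, and so on. These intervals are disjoint and cover all bad values. Each contains the levels of at least as many queried positions as its length. Since $J=10q$, there is thus a $j$ for which at least $0.9$ of the tapes are good. Fix it, and set $L=L_j$ and
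\[
K=\{u:\omega(u)>b^{-j}\}.
\]
This is the set of positions of level below $j$. We have $K\subseteq U_j$ and $|K|\le qb^j$.

Write $P(r)=Q(c',r)\setminus K$, and say that two tapes \emph{meet} if their petals intersect. For a good $r$, list $P(r)$ as $u_1,u_2,\dots$ in order of nondecreasing level. Goodness gives $\omega(u_t)\le b^{-j-t}$. If $u_t$ is the last element of this list that lies in $P(r')$, then $|P(r)\cap P(r')|\le t$. Hence
\[
\Delta:=\Ex_{r,r'}\Big[\mathbf 1\{r,r'\text{ are good and meet}\}\,p^{-|P(r)\cap P(r')|}\Big]
\le\sum_{t\ge1}b^{-j-t}p^{-t}\le\frac4{Rb^{j+1}} .
\]

Give each good tape with $P(r)\subseteq W$ the mass $\nu(r)=p^{-|P(r)|}/|\Omega|$, and give all other tapes mass $0$. The total mass has mean at least $0.9$ and variance at most $\Delta$. The sum $I$ of $\nu(r)\nu(r')$ over ordered pairs that meet has mean $\Delta$. By the inequalities of Chebyshev and Markov, the total mass is at least $0.85$ and $I\le1/(400L)$, except with probability
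\[
400\Delta+400L\Delta\le800L\Delta\le R^2/100 .
\]

Assume both bounds hold. Discard every tape that meets tapes of total mass more than $1/(20L)$. This removes mass at most $20LI\le0.05$. Now choose $r_1,\dots,r_L$ in turn from the remaining tapes, each meeting none of the earlier ones. At every step the available mass is at least $0.8-L/(20L)=3/4$. All runs on $c'$ output $f_i(c')$, so $X_L(c',K,f_i(c'))\ge(3/4)^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $c$ is not vulnerable, that $f_i(c)\ne f_i(c')$, and that the conclusions of both claims hold. Take $j$ and $K$ from Claim~\ref{claim:lowertail}. Let $w$ equal $c'$ on $K$ and $c$ elsewhere. Then $w$ agrees with $c'$ on $K\cup W$, so
\[
X_{L_j}(w,K,1-f_i(c))=X_{L_j}(c',K,f_i(c'))\ge(3/4)^{L_j}.
\]
This contradicts Claim~\ref{claim:uppertail}. Hence $\Pr[f_i(c)\ne f_i(c')]\le\Pr[c\text{ is vulnerable}]+R^2/50$. Averaging over $i$ and $\Omega$ and applying~\eqref{eq:differ} gives~\eqref{eq:vulnerable}.
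\end{proof}

\begin{remark}\label{rem:negl}
At constant $\tau$, negligible $\gamma$ forces $q=\omega(\log n)$. Take codewords $c,c'$ and an index with $f_i(c)\ne f_i(c')$, and copy $c'$ into $c$ on a random set of $\lfloor\tau n\rfloor$ positions. If $q=O(\log n)$, a run on $c'$ stays inside this set with probability at least $(\tau/2)^q\ge1/\poly(n)$. So with probability $1/\poly(n)$ the channel makes $\Dec$ err with probability $1/\poly(n)$.
\end{remark}

\appendix

\section{Expanded Discussion of Related Work}\label{app:related}

\paragraph{Relaxed Codes in the Hamming Channel}
Checking a chain of nested encodings with PCPPs, as in Appendix~\ref{app:crldc}, is the method of~\cite{BGHSV06}. The use of~\cite{AEL95} for high-rate local codes follows~\cite{KMRS17}. The lower bounds of~\cite{GL21,DGL23,GGS25,GGS26} all assume soundness against unbounded channels. Blocki and Zhang~\cite{BZ26} achieve constant \emph{amortized} locality for intervals of length $(\log n)^{2+o(1)}$, which does not lower the cost of recovering a single bit.

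\paragraph{Local Codes in Computationally Bounded Channels}
Private locally decodable codes~\cite{OPS07} rely on a key hidden from the channel, and Theorem~\ref{thm:lower} does not apply to them. It does apply to~\cite{BB23}, where only the encoder has secret coins. Storing a full Merkle path~\cite{Mer89} with each block is a simple way to read $O(\ell\log n)$ bits of hash data. The point of Theorem~\ref{thm:any} is to shorten that path to height $O(\log(S\log n))$. Merkle trees and PCPs are also combined in Kilian's arguments~\cite{Kil92}, where the tree commits to the proof. Here the proof is about the tree.

\paragraph{Local Hash Functions}
Applebaum and Moses~\cite{AM13} derived, from one-wayness of random local functions, a form of \emph{target} collision resistance for far inputs, and then amplified it. Applebaum et al.~\cite{AHIKV17} built CRHFs with constant locality and linear shrinkage from the hardness of finding short codewords. The requirement that far inputs keep far hashes appears in the robust property-preserving hashing of Boyle, LaVigne and Vaikuntanathan~\cite{BLV19}. We do not claim that Assumption~\ref{ass:local} follows from the assumptions of these papers.

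\section{Additional Background: Codes, Merkle Trees and PCPPs}\label{app:background}

\begin{fact}[Codes]
The following families of systematic binary codes exist, with polynomial-time encoding.
\begin{enumerate}
\item \cite{Spi96} A family $E$ with constant rate, linear-size encoding circuits, relative distance greater than $2\delta_E$, and polynomial-time decoding from a fraction $\delta_E$ of errors, for a constant $\delta_E>0$.
\item \cite{Jus72} For each $\eps>0$, a family $\ECC$ with rate at least $1/(1+\eps)$ and polynomial-time decoding from a constant fraction $\beta=\beta(\eps)>0$ of errors.
\item \cite{GRR20} A family $C_0$ of polynomial length with an efficient $O(1)$-query corrector. The corrector is always right on codewords. On any word within a fixed constant radius of a codeword, it returns the wrong bit with probability at most $1/3$.
\end{enumerate}
\end{fact}

Padding lets us prescribe the lengths. A constant-query corrector can be made nonadaptive by reading its whole decision tree.

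\paragraph{Merkle Trees}
Cut a string, padded with zeros, into $\ell$-bit leaves of a complete binary tree. Label each inner node with the hash of its two children. A \emph{segment} is the string of leaves below a node. Its \emph{path} lists the labels of the siblings on the way from that node to the root. A segment and a path determine a root. If two different pairs for the same node determine the same root, then at a highest node whose children receive different labels we find a collision of $H$.

\begin{fact}[PCPPs~\cite{BS08,Din07}]\label{fact:pcpp}
Fix $\delta>0$. Consider a circuit of size $N$ whose input is divided into at most three parts. From any accepted input one can efficiently compute a proof of length $N\,\polylog N$. There is an efficient nonadaptive verifier, making $O(1)$ queries to the input and the proof, that always accepts such a pair. If it accepts some oracles with probability above $1/10$, then the circuit accepts an input each of whose parts is at distance less than $\delta$ from the corresponding oracle.
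\end{fact}

The usual statement has a single part. To get this form, repeat the parts until their lengths agree within a factor of $2$, have the circuit check that the repetitions are equal, and use proximity parameter $\delta/7$.

\begin{fact}[Expanders~\cite{GG81}]\label{fact:expander}
For every $\sigma>0$ and every perfect square $V$ there is an explicit $D$-regular bipartite multigraph with $V$ vertices on each side, degree $D=\poly(1/\sigma)$, and normalized second singular value at most $\sigma$.
\end{fact}

These are powers of a constant-degree expander. Finally, we relate Assumption~\ref{ass:local} to exact collisions.

\begin{lemma}\label{lem:iid}
Fix an efficiently samplable distribution on Boolean functions that read at most $d$ of $16M$ input bits. Suppose that, for a constant $0<c_1\le1$ and all large $M$, no circuit of size $2^{c_1M}$ finds, with probability above $2^{-c_1M}$, inputs at distance at least $1/4$ on which $M/2$ independent such functions all agree. Then $M$ independent such functions satisfy Assumption~\ref{ass:local} with $\kappa=1/2$ and $\eta=c_1/4$.
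\end{lemma}

\begin{proof}
Given $M/2$ challenge functions, add $M/2$ fresh ones, shuffle them, and run an attacker on Assumption~\ref{ass:local}. Its view is independent of which functions are fresh. If its two outputs differ in at most $\eta M\le M/4$ coordinates, then all of these are fresh with probability at least $4^{-\eta M}$. This gives a far collision for the challenge with probability at least $2^{-\sqrt M-c_1M/2}>2^{-c_1M}$.
\end{proof}

\section{The Inner Corrector}\label{app:inner}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $e$ have relative weight $z\ge\alpha$. Since $D$ is odd and $D\ge2/\alpha$, a row has inner product $1$ with $e$ with probability
\[
\tfrac12\big(1-(1-2z)^D\big)\ge\tfrac12\big(1-\exp(-4)\big)>0.49 .
\]
By Hoeffding's inequality, $Ae$ has weight below $M/4$ with probability at most $\exp(-2\cdot0.24^2M)\le2^{-0.166M}$. A union bound over at most $2^{M/8}$ vectors finishes the proof.
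\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Choose $\delta_1\le1/2$ with $9h_2(\delta_1)\le\eps/2$. Choose a power of two $\alpha=\Theta(1/(m\log m))$ with $27m\,h_2(\alpha)\le\eps/2$. Using Lemma~\ref{lem:parity}, sample the following matrices.
\begin{itemize}
\item A \emph{top} matrix with $\lceil8h_2(\delta_1)L\rceil$ rows, for the vectors of length $L$ with relative weight in $[\alpha,\delta_1]$.
\item For each $N=2/\alpha,4/\alpha,\dots,L$, a matrix $A_N$ with at least $M_N=\lceil8h_2(\alpha)N\rceil\le9h_2(\alpha)N$ rows, for the vectors of length $N$ with relative weight in $[\alpha/2,\alpha]$.
\end{itemize}
The code consists of the words in the kernel of the top matrix all of whose dyadic blocks of length $N$ lie in the kernel of $A_N$, for every $N$.

The top matrix has the property in Lemma~\ref{lem:parity} w.o.p., since $L\ge\log^2k$. If $M_N\le\log k$, we use $M_N$ rows, verify the property exhaustively, and resample up to $k$ times. If $M_N>\log k$, we use $M_N+m\lceil\log k\rceil$ rows, so the failure probability is $k^{-\Omega(m)}$, which is negligible. The extra rows contribute a geometric series to the relative redundancy, with sum at most $18m\,h_2(\alpha)$. The total relative redundancy is thus at most $9h_2(\delta_1)+27m\,h_2(\alpha)\le\eps$.

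On index $i$, the corrector checks $11$ random rows of the top matrix. For each $N$ it also checks $11$ random rows of $A_N$ on the dyadic block containing $i$. It outputs $\bot$ if a check fails, and otherwise the received bit. This costs $O(m/\alpha)=O(m^2\log m)$ queries.

Suppose the error vector has relative weight at most $\delta_1$ and is nonzero at $i$. If its relative weight is at least $\alpha$, it violates a quarter of the top checks. Otherwise, let $N$ be the least length at which the dyadic block containing $i$ has error density below $\alpha$. Then $N\ge2/\alpha$, because position $i$ is in error. The half of this block containing $i$ has error density at least $\alpha$, so the block has density in $[\alpha/2,\alpha]$ and violates a quarter of the checks of $A_N$. In either case the corrector fails to notice with probability at most $(3/4)^{11}<1/20$.
\end{proof}

\section{Computationally Relaxed Locally Decodable Codes (CRLDC)}\label{app:crldc}

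The codes of Theorems~\ref{thm:any} and~\ref{thm:local} are systematic, so they are also CRLDCs. At lower rates we can afford to store a separate encoding of the message at each scale.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $m$ be the least integer with $b^m\ge\ell\log k$. Then $m=O(\log\log k/\log b)$ and $b^m\le\polylog k$. Pad $x$ to a multiple of $b^m$ bits. For $t=0,\dots,m$, cut it into intervals of length $b^t$. Each interval of level $t<m$ lies in a \emph{parent} of level $t+1$. The codeword contains:
\begin{enumerate}
\item $E(x|_I)$, for every interval $I$ of every level;
\item for every $I$ with a parent $I'$, a PCPP with $\delta=\delta_E$ showing that the two stored words are codewords of $E$ whose messages agree on $I$;
\item the certificates of Lemma~\ref{lem:cert}, with $\delta=\delta_E$, where the tags are the stored words of level $m$;
\item an anchor for $Z=E(\rt)$, filling half of the codeword.
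\end{enumerate}
Items 1 and 2 take $kb(\log\log k)^{O(1)}$ bits per level. In item 3 we have $B=\Theta(b^m)$ and $B/\ell=\Omega(\log k)$, so each certificate has $B(S/\ell)(\log\log k)^{O(1)}$ bits. This gives the stated length.

To decode $x_i$, read and decode the level-$0$ word for $i$, which has constant length. Run the $m$ PCPP verifiers along the chain of intervals containing $i$. Run $\Test$ once on the level-$m$ word, using anchor queries. Output $\bot$ if any of these rejects, and otherwise the decoded bit. This takes $O(m)$ queries and is always right on a codeword.

Call a stored word \emph{far} if it is at distance at least $\delta_E$ from its true value. If the decoded bit is wrong, the level-$0$ word is far. If the level-$m$ word is also far, then w.o.p.\ $\Test$ accepts with probability at most $3/20$, as in Lemma~\ref{lem:compile}.

Otherwise some word in the chain is far and its parent is not. Suppose their verifier accepts with probability above $1/10$. Then both words are at distance less than $\delta_E$ from a consistent pair of codewords. The parent codeword in this pair is within $2\delta_E$ of the true one, so it equals the true one. By consistency, so does the child codeword. This contradicts the child being far. In all cases the decoder returns a wrong bit with probability less than $1/3$.
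\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Here $S/\ell\le(\log\log k)^{O(1)}$. Apply Theorem~\ref{thm:tradeoff} with $b=\lfloor\min(\log k,R^{-1/2})\rfloor$. For large $C$ the length is at most $k/R$, and the locality is as claimed.

Conversely, every decoder makes at least one query, and we may assume $q\le\log\log k$. Then $\log(2q/R)=O(\log(1/R))$, so Theorem~\ref{thm:lower} gives $q=\Omega(\log\log k/\log(1/R))$.

For constant $q$, Theorem~\ref{thm:lower} gives $n/k\ge(\log k)^{\Omega(1/q)}$. Theorem~\ref{thm:tradeoff} with $b=(\log k)^{\Theta(1/q)}$ gives the matching upper bound.
\end{proof}

\end{document}
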